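\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\al}{\alpha}
\newcommand{\ba}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\da}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\tW}{\widetilde W}
\newcommand{\hP}{\widehat\Phi}
\newcommand{\be}{\mathbf e}
\newcommand{\bP}{\mathbf P}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\tr}{tr}

\title[Multilateral Macdonald functions]
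{Positive orthogonality and completeness of multilateral Macdonald functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The recurrence of Schlosser's bilateral $q$-ultraspherical functions is the
rank-one case of the Pieri recurrences for Macdonald polynomials, placed on a
full, generically shifted lattice. We solve the spectral problem of these
recurrences for every reduced irreducible root system. The main result is a
Plancherel theorem. Under the Favard-type positivity condition (with
$t\ge q^{1/2}$), explicit vector-valued solutions form a complete orthogonal
system for an explicit positive matrix weight. The joint spectrum is the
spherical tempered dual of the affine Hecke algebra, and each representation
occurs with multiplicity equal to its dimension. In particular, no positive
scalar measure exists. For $t\le1$ the theorem is an orthogonality relation for
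basic Harish-Chandra series, with a product weight and no mass terms. The proof
rests on a product formula, extending over all positive affine roots, for the
invariant form on induced modules of the double affine Hecke algebra.
\end{abstract}

\maketitle

\section{Introduction}

Favard's theorem attaches a positive measure to a three-term recurrence on the
nonnegative integers whenever the coefficients have the right signs. For the
Macdonald polynomials \cite{Mac} the role of the recurrence is played by the
Pieri rules. These are Macdonald's $q$-difference operators, evaluated on a
lattice whose base point is chosen so that they preserve the dominant cone.
Their spectral and scattering theory on the cone is well understood
\cite{vD,Ru}. If the base point is moved, the walls of the cone disappear and
the recurrences extend over the whole lattice.

Schlosser \cite{Sch} studied the rank-one case. His bilateral
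$q$-ultraspherical functions $C_n(x;\ba,\ga\,|\,q)$, $n\in\Z$, solve the
two-sided recurrence. They are orthogonal for a functional made of an integral
and a regularized series of residues. He found a Favard-type sign condition,
but left open what it means in terms of measures \cite[Remark~7.1]{Sch}. He
also asked for a multilateral theory of Macdonald type in higher rank
\cite[Section~10]{Sch}.

Our aim is to construct the positive definite multilateral theory, for all
reduced irreducible root systems. We define vector-valued
\textit{multilateral Macdonald functions}, indexed by the full lattice. Our
central result, Theorem~\ref{thm:main}, says that they are orthogonal and
\textit{complete} for an explicit positive matrix weight. This determines the
joint spectrum of the Macdonald operators on the full lattice, with all
multiplicities and bound states. For $t\ge q^{1/2}$ and a positive base point,
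the only hypothesis is the necessary sign condition; in type $A$ the
restriction on $t$ is no loss. Theorem~\ref{thm:explicit} turns the case
$t\le1$ into an orthogonality relation for basic hypergeometric series, without
residues. The continuous spectrum on the compact torus has multiplicity equal
to the order of the Weyl group. Vector-valued functions are therefore
unavoidable (Corollary~\ref{cor:noscalar}), and for generic $\ba,\ga>0$ no
positive measure makes the $C_n$ orthogonal. We do not treat the scalar residue
functional proposed in \cite[Section~10]{Sch}.

The main new tool is Theorem~\ref{thm:product}. It writes the functional that
makes the Yang--Baxter basis of an affine Hecke algebra orthogonal as the
trace, twisted by an ordered product over all positive affine roots. The
corresponding form is the invariant form on an induced module of the double
affine Hecke algebra. Cherednik \cite[Section~3]{Ch18} posed the general problem
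of finding integral formulae for such forms. Cherednik and Hicks \cite{CH}
treat the polynomial representation. They note that generic induced modules
can be identified algebraically with the regular representation of the affine
Hecke algebra, and leave their integral formulae aside. We obtain such a
formula when $|q|\max(t,1/t)^h<1$, where $h$ is the Coxeter number. In the
positive range it shows that the two representations are also unitarily
equivalent.

Several earlier ideas enter. Orthogonality of Yang--Baxter bases of finite
Hecke algebras is due to Lascoux, Leclerc and Thibon \cite{LLT}. The outer
factors of our product are asymptotically free solutions of Cherednik's quantum
affine Knizhnik--Zamolodchikov equations, whose relation to basic
Harish-Chandra series is developed in \cite{vMS,St}. The shape of the product,
with the imaginary roots in the middle, recalls the universal $R$-matrix of
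Khoroshkin and Tolstoy \cite{KT}. In a one-dimensional representation it gives
the summation of Aomoto, Ito and Macdonald \cite{Ao,MacF}. Matrix weights occur
in a related differential setting in Dunkl's work \cite{Du}. In rank one, the
spectral problem is also accessible by the classical theory of doubly infinite
Jacobi matrices \cite{Ko}.

Section~\ref{sec:pre} collects the facts about affine Hecke algebras that we
need. Section~\ref{sec:fun} introduces the recurrences, the positivity
condition and the multilateral functions. The product formula is proved in
Section~\ref{sec:prod}, and the orthogonality theorems in
Section~\ref{sec:orth}. Section~\ref{sec:spec} works out two specializations,
and Section~\ref{sec:out} lists cases that remain open.

\section{Preliminaries on affine Hecke algebras}\label{sec:pre}

\subsection{Notation}

We write $(x;q)_\infty=\prod_{j\ge0}(1-xq^j)$,
$(x;q)_n=(x;q)_\infty/(xq^n;q)_\infty$ and
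$\vartheta(x;q)=(x,q/x;q)_\infty$; several arguments denote a product. The
standard facts in this subsection can be found in \cite[Chs.~2--4]{Mac}.

Let $R$ be a reduced irreducible root system with simple roots
$\al_1,\dots,\al_r$, Weyl group $W$, Coxeter number $h$, and half sum of
positive roots $\rho$. Let $\Lambda$ be the coweight lattice,
$\omega_1,\dots,\omega_r$ the fundamental coweights, and $Q_+^\vee$ the monoid
generated by the simple coroots. By $\la\to\infty$ we mean
$\langle\al_i,\la\rangle\to\infty$ for all $i$. The letter $z$ denotes a
character of $\Lambda$, and $\xi$ a character of the root lattice. The unitary
$z$ form a torus $\T$, with Haar probability measure $\mathrm dz$. We fix a
fundamental domain $\T^+$ for $W$ in $\T$.

The affine roots are the affine functions $a=\al+m$ with $\al\in R$, $m\in\Z$.
The simple ones are $a_0$ and $a_i=\al_i$ for $i\ge1$. They satisfy
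$\sum_im_ia_i=1$, where the $m_i$ are positive integers with $m_0=1$ and
$\sum_im_i=h$. Put $\xi^a=q^m\xi^\al$. The group $\tW=W\ltimes\Lambda$ has
simple reflections $s_i$, translations $\tau_\la$, length function $\ell$ and
Bruhat order $\le$. It acts by $(w\xi)^a=\xi^{w^{-1}a}$. We write
$\tau_\la\xi=q^\la\xi$, so that
$(q^\la\xi)^\al=q^{\langle\al,\la\rangle}\xi^\al$. Put
$\Inv(w)=\{a>0:wa<0\}$. For dominant $\la$,
\begin{align*}
\Inv(\tau_\la)&=\{\al+m:\al>0,\ 0\le m<\langle\al,\la\rangle\},\\*
\Inv(\tau_{-\la})&=\{-\al+m:\al>0,\ 1\le m\le\langle\al,\la\rangle\}.
\end{align*}
If $v\le w$, then $v(0)$ lies in the convex hull of $Ww(0)$ and is congruent
to $w(0)$ modulo coroots. Hence, for dominant $\nu$,
\begin{equation}\label{bruhat}
\tau_\zeta\le w\in\tau_{-\nu}W\quad\Longrightarrow\quad\zeta+\nu\in Q_+^\vee.
\end{equation}
The highest coroot has height $h-1$. Therefore, with $s_a$ the reflection in
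$a$,
\begin{equation}\label{length}
\ell(\tau_{\al^\vee})\le2(h-1),\qquad
\ell(s_{\al+m})\le2(h-1)|m|+\ell(s_\al).
\end{equation}

Fix $t>0$ and put $\kappa=t^{-1/2}-t^{1/2}$. The Hecke algebra $\cH$ of $\tW$
has the basis $T_w$, with $T_i-T_i^{-1}=\kappa$. It carries the trace
$\tr(T_w)=\da_{w,1}$ and the conjugate-linear anti-involution
$T_w^*=T_{w^{-1}}$. Bernstein's commuting elements $X^\la$ are determined by
$X^\la=T_{\tau_\la}$ for dominant $\la$. They span a maximal commutative
subalgebra $\C[X]$, whose $W$-invariants are central in $\cH$. The products
$T_uX^\la$ with $u\in W$ form a basis, and so do the $X^\la T_u$. For $i\ge1$,
$T_i$ commutes with the $s_i$-invariants of $\C[X]$, and
\begin{equation}\label{bern}
T_i^{-1}X^{\omega_i}=X^{\omega_i-\al_i^\vee}T_i.
\end{equation}
There is a linear anti-automorphism of $\cH$ fixing $T_1,\dots,T_r$ and all
$X^\la$.

A \textit{signed word} for $w$ is obtained from a reduced expression for $T_w$
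by inverting some of its factors $T_j$. It equals $T_w$ plus terms that are
lower in the Bruhat order. Since $T_{vs_j}=T_vT_j^{\pm1}$ and
$T_{s_jv}=T_j^{\pm1}T_v$, both $T_v^{-1}T_{vw}$ and $T_{wv}T_v^{-1}$ are signed
words for $w$, for every $v$. In particular,
$T_uX^\zeta=T_{u\tau_{\zeta+\mu}}T_{\tau_\mu}^{-1}$ (with $\mu$ large) is a
signed word for $u\tau_\zeta$.

\subsection{The Yang--Baxter basis}

For now $q$ and $\xi$ are indeterminates, fixed by $*$. Put
\begin{gather*}
c(x)=t^{-1/2}\frac{1-tx}{1-x},\qquad
N(x)=c(x)c(1/x)=\frac{(1-tx)(1-x/t)}{(1-x)^2},\\*
\Phi_i(x)=\frac{T_i-xT_i^{-1}}{1-x}=T_i+\frac{\kappa x}{1-x}.
\end{gather*}
Then $\Phi_i(x)\Phi_i(1/x)=N(x)$. By the Yang--Baxter relations \cite{Ch},
there are unique elements $\hP_w(\xi)$, $w\in\tW$, such that
\begin{equation}\label{cocycle}
\hP_{uv}(\xi)=\hP_u(v\xi)\hP_v(\xi),\qquad
\hP_{s_i}(\xi)=\Phi_i(\xi^{a_i})/c(\xi^{a_i}),
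\end{equation}
and $\hP_w=T_w$ if $\ell(w)=0$. The elements
$\Phi_w=\hP_w\prod_{a\in\Inv(w)}c(\xi^a)$ equal $T_w$ plus lower terms. They
form the \textit{Yang--Baxter basis}, and \eqref{cocycle} becomes
\begin{equation}\label{cocycle2}
\Phi_u(v\xi)\Phi_v(\xi)=\Phi_{uv}(\xi)
\prod_{a\in\Inv(v)\setminus\Inv(uv)}N(\xi^a).
\end{equation}
For $g\in\cH$ write $g=\sum_wb_w(g;\xi)\Phi_w(\xi)$, and put
\begin{equation*}
\ep_\xi(g)=b_1(g;\xi),\qquad N_w=\prod_{a\in\Inv(w)}N(\xi^a).
\end{equation*}

\begin{lemma}\label{lem:yb}
Let $g\in\cH$ and $w\in\tW$.
\begin{enumerate}
\item[(i)] $\ep_\xi(\Phi_w^*g)=N_w\,b_w(g;\xi)$. In particular,
$\ep_\xi(\Phi_v^*\Phi_w)=N_w\da_{v,w}$.
\item[(ii)] The denominator of $b_w(g;\xi)$ is a product of factors $1-\xi^a$
with $a>0$ and $a\notin\Inv(w)$.
\item[(iii)] A reduced expression for $w$ determines an ordering of $\Inv(w)$
and signed words $S_a$ for the reflections $s_a$, each conjugate to some $T_i$,
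such that
\begin{equation*}
T_w^{-1}\Phi_w=\prod^{\longleftarrow}_{a\in\Inv(w)}
\Big(1+\frac{\kappa\xi^a}{1-\xi^a}S_a^{-1}\Big).
\end{equation*}
Lengthening the expression on the left only adds factors on the left.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $s_iw>w$ and $x=(w\xi)^{a_i}$, then $N_{s_iw}=N(x)N_w$ and
\begin{equation*}
T_i\Phi_w=\Phi_{s_iw}-\frac{\kappa x}{1-x}\Phi_w,\qquad
T_i\Phi_{s_iw}=N(x)\Phi_w+\frac{\kappa}{1-x}\Phi_{s_iw}.
\end{equation*}
So left multiplication by $T_i$ is symmetric for the form
$(\Phi_v,\Phi_w)=N_w\da_{v,w}$. Elements of length zero permute the basis and
preserve the form. Thus $(\Phi_w,g)=(1,\Phi_w^*g)$, as claimed.

(ii) By unitriangularity, only factors $1-\xi^a$ with $a>0$ can occur. Fix such
an $a$. If $a\notin\Inv(w)$, then $\Phi_w$ is regular along $\xi^a=1$.
Otherwise write $w=us_iv$ with additive lengths and $a=v^{-1}a_i$. In
$\Phi_w=\Phi_u(s_iv\xi)\Phi_i(\xi^a)\Phi_v(\xi)$ only the middle factor is
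singular, and its pole is simple with scalar residue. On $\xi^a=1$ we have
$s_iv\xi=v\xi$. By \eqref{cocycle2}, the residue of $\Phi_w$ is a multiple of
$\Phi_{uv}$, where $uv<w$ and $a\notin\Inv(uv)$. Subtracting a multiple of
$\Phi_{uv}$ from each such $\Phi_w$ gives a unitriangular basis that is regular
along $\xi^a=1$. The coordinates of $g$ in the new basis are regular. Those
with $a\in\Inv(w)$ are still $b_w(g;\xi)$.

(iii) If $s_iv>v$ and $a=v^{-1}a_i$, then
\begin{equation*}
T_{s_iv}^{-1}\Phi_{s_iv}
=\Big(1+\frac{\kappa\xi^a}{1-\xi^a}S_a^{-1}\Big)T_v^{-1}\Phi_v,
\qquad S_a=T_v^{-1}T_iT_v=T_v^{-1}T_{vs_a}.
\end{equation*}
The claim follows by induction on the length.
\end{proof}

Expanding $g$ in the basis $\Phi_u(w\xi)$ and using (i) and \eqref{cocycle2},
we get
\begin{equation}\label{matrix}
\ep_\xi(\Phi_v^*g\Phi_w)=N_v\,b_{vw^{-1}}(g;w\xi)
\prod_{a\in\Inv(w)\setminus\Inv(v)}N(\xi^a).
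\end{equation}
For $v=w$ this reads
\begin{equation}\label{covar}
\ep_\xi(\hP_w^*g\hP_w)=\widehat N_w\,\ep_{w\xi}(g),\qquad
\widehat N_w=\prod_{a\in\Inv(w)}\frac{t-\xi^a}{1-t\xi^a}.
\end{equation}

\subsection{The spherical Plancherel measure}\label{sec:planch}

Let $L^2(\cH)$ be the completion of $\cH$ for
$\langle g_1,g_2\rangle=\tr(g_2^*g_1)$. Let $\cB$ be the norm closure of $\cH$
acting on $L^2(\cH)$ by left multiplication. The trace extends to a faithful
continuous trace on $\cB$. With $\hat t=\max(t,1/t)$, a signed word for $w$ has
norm at most $\hat t^{\,\ell(w)/2}$.

Put $W(t)=\sum_{u\in W}t^{\ell(u)}$ and
$\be=W(1/t)^{-1}\sum_{u\in W}t^{-\ell(u)/2}T_u$. This is a self-adjoint
idempotent with $T_i\be=t^{-1/2}\be$ for $i\ge1$. We use the following known
results \cite{MacS,HO,Op}.

An irreducible representation $(\pi,V_\pi)$ of $\cB$ with $\pi(\be)\ne0$ is
called \textit{spherical tempered}. It has dimension at most $|W|$, the image of
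$\pi(\be)$ is spanned by a unit vector $v_\pi$, and $\pi$ is determined by its
central character $Wz_\pi$. There is a probability measure $\fm$ on these
representations such that
\begin{equation}\label{planch}
g\be\longmapsto\tr(\be)^{1/2}\,\pi(g)v_\pi
\end{equation}
extends to a unitary map from $L^2(\cH)\be$ onto $\int^\oplus V_\pi\rd\fm(\pi)$.

For $z\in\T$, the principal series
$V_z=\cH\otimes_{\C[X]}\C1_z$, where $X^\la1_z=z^\la1_z$, is a
$*$-representation $\pi_z$ of $\cB$ with orthonormal basis $T_u1_z$, $u\in W$.
It is irreducible for almost all $z$, and on these representations
\begin{equation}\label{macmeasure}
\mathrm d\fm(\pi_z)=W(t)\prod_{\al\in R}
\frac{1-z^{\al^\vee}}{1-tz^{\al^\vee}}\rd z,\qquad z\in\T^+.
\end{equation}
For $t\le1$ this is all of $\fm$. For $t>1$ there are finitely many further
components, carried by residual cosets of lower dimension; they are described
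in \cite{HO,Op}. Note that $\fm$ depends on neither $q$ nor $\xi$.

\section{The multilateral Macdonald functions}\label{sec:fun}

\subsection{The recurrences and the positivity condition}

Let $Y^\nu$ be Cherednik's operators on functions of $\xi$. They are formed
from the Demazure--Lusztig operators $t^{1/2}+c(\xi^{a_i})(s_i-1)$ in the same
way as $X^\nu$ is formed from the $T_i$. Let $f(z)$ be a $W$-invariant Laurent
polynomial. On $W$-invariant functions, $f(Y^{-1})$ acts as the
\textit{Macdonald operator}
$\varphi(\xi)\mapsto\sum_\nu A_{f,\nu}(\xi)\varphi(q^\nu\xi)$; see
\cite[Section~4.4]{Mac}. If $f=\sum_{\nu\in W\omega}z^\nu$ with $\omega$
minuscule, the sum runs over $W\omega$ and
\begin{equation}\label{minuscule}
A_{f,\nu}(\xi)=\prod_{\al\in R,\ \langle\al,\nu\rangle=1}c(\xi^\al).
\end{equation}
We study the system of recurrences
\begin{equation}\label{rec}
f(z)\,B_\la=\sum_\nu A_{f,\nu}(q^\la\xi)\,B_{\la+\nu},\qquad\la\in\Lambda,
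\end{equation}
for all such $f$. When $\xi^{\al_i}=t$ for $1\le i\le r$, these are the Pieri
rules for the Macdonald polynomials. For $R=A_1$, $t=\ba/\ga$ and
$\xi^\al=\ba\ga$, the substitution
\begin{equation}\label{gauge}
C_n=t^{-n/2}\frac{(\ba^2;q)_n}{(q\ga^2;q)_n}B_n,\qquad 2x=z+z^{-1},
\end{equation}
turns \eqref{rec} into the recurrence of \cite[Theorem~4.2]{Sch},
\begin{equation}\label{rec1}
2x(1-\ba\ga q^n)C_n=(1-\ga^2q^{n+1})C_{n+1}+(1-\ba^2q^{n-1})C_{n-1}.
\end{equation}

The squared norms will be the numbers
\begin{equation}\label{norms}
H_\la=t^{2\langle\rho,\la\rangle}\frac{M(\xi)}{M(q^\la\xi)},\qquad
M(\xi)=\prod_{\al>0}(1-\xi^\al)
\frac{(q\xi^\al/t;q)_\infty}{(t\xi^\al;q)_\infty}.
\end{equation}
Let $0<q<1$, $t=q^k$ and $\xi^\al=q^{\langle\al,\sigma\rangle}$, with $k$ and
$\sigma$ real. Our \textit{positivity condition} is
\begin{equation}\label{pos}
\operatorname{dist}\big(\langle\al,\sigma\rangle,\Z\big)>|k|
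\qquad\text{for all }\al\in R.
\end{equation}
It is invariant under $\tW$, and it implies $N(\xi^a)>0$ and $M(\xi)>0$. Moving
$\sigma$ into the fundamental alcove gives $1=\sum_im_ia_i(\sigma)>h|k|$. Thus
\eqref{pos} also implies
\begin{equation}\label{small}
|q|\,\hat t^{\,h}<1.
\end{equation}

\begin{proposition}\label{prop:pos}
Let $k\le1/2$, and suppose that $\xi^\al,t\xi^\al\notin q^\Z$ for all
$\al\in R$. Then all $H_\la$ are positive if and only if \eqref{pos} holds.
\end{proposition}

\begin{proof}
We have $H_\la=\prod_{\al>0}g_\al(\langle\al,\la\rangle)$, where $g_\al(0)=1$
and
\begin{equation*}
\frac{g_\al(l+1)}{g_\al(l)}
=t\,\frac{(1-q^y)(1-q^{y+1-k})}{(1-q^{y+1})(1-q^{y+k})},
\qquad y=l+\langle\al,\sigma\rangle.
\end{equation*}
This ratio is negative exactly when $y$ lies in just one of the intervals
$(-1,0)$ and $(k-1,-k)$. So $g_\al$ changes sign if and only if \eqref{pos}
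fails for $\al$. Each $g_\al$ has finitely many sign changes. We can prescribe
$\langle\al,\la\rangle$ while keeping $\la$ far from the walls of the other
roots, so a sign change of $g_\al$ produces one of $H_\la$.
\end{proof}

\begin{remark}\label{rem:sym}
In type $A$ the operators \eqref{minuscule} generate all Macdonald operators.
Dividing $B_\la$ by
$\prod_{\al>0}(tq^{-1/2})^{l}(q\xi^\al/t;q)_l/(t\xi^\al;q)_l$, where
$l=\langle\al,\la\rangle$, replaces $t$ by $q/t$ in \eqref{rec}. Hence the
assumption $k\le1/2$ is no restriction in type $A$.
\end{remark}

\subsection{Definition and formal orthogonality}

Assume \eqref{pos}, and put $P_\la=\be\,\hP_{\tau_\la}(\xi)$. The
\textit{multilateral Macdonald functions} are the row vectors
\begin{equation}\label{defP}
\bP_\la(\pi)=v_\pi^\dagger\,\pi(P_\la),\qquad\la\in\Lambda,
\end{equation}
where $\pi$ is spherical tempered and $\dagger$ denotes the conjugate
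transpose.

\begin{proposition}\label{prop:formal}
The $P_\la$ span $\be\cH$, and the $\bP_\la(\pi)$ satisfy \eqref{rec} with
$z=z_\pi$. Moreover,
\begin{equation}\label{formal}
\ep_\xi(P_\mu^*P_\la)=\ep_\xi(\be)\,H_\la\,\da_{\la,\mu},\qquad
\ep_\xi(\be)=\tr(\be)\prod_{\al>0}\frac{1-\xi^\al/t}{1-\xi^\al}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\be\hP_u=\be$ for $u\in W$. Hence $\be\hP_{u\tau_\la}=P_\la$, and the
$P_\la$ span $\be\cH$. By \eqref{cocycle},
\begin{equation}\label{DL}
T_i\hP_w=t^{-1/2}\hP_w+c\big((w\xi)^{a_i}\big)\big(\hP_{s_iw}-\hP_w\big).
\end{equation}
Regard $\hP_w$ as a function of the point $w\xi$. Then \eqref{DL} says that
left multiplication by $T_i$ acts as the inverse of the Demazure--Lusztig
operator. Likewise $T_v$ acts as $v^{-1}$ if $\ell(v)=0$. This correspondence
reverses products, so $X^\nu$ acts as $Y^{-\nu}$. Since $f(X)$ is central and
the function $\be\hP_w$ is $W$-invariant, we obtain
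$f(X)P_\la=\sum_\nu A_{f,\nu}(q^\la\xi)P_{\la+\nu}$. This gives \eqref{rec}.

Write $\be=\sum_{u\in W}\epsilon_u\hP_u$. By \eqref{DL}, the equations
$T_i\be=t^{-1/2}\be$ force $\epsilon_u$ to be proportional to
$\prod_{\al>0}t^{-1/2}c((u\xi)^{-\al})$. The coefficient of the longest element
shows that the constant of proportionality is $\tr(\be)$. Taking $u=1$ gives
$\ep_\xi(\be)$. Finally, $\ep_\xi(\hP_{\tau_\mu}^*\be\hP_{\tau_\la})$ vanishes
for $\mu\ne\la$ by \eqref{matrix}. For $\mu=\la$, by \eqref{covar}, it equals
$\widehat N_{\tau_\la}\ep_{q^\la\xi}(\be)=\ep_\xi(\be)H_\la$.
\end{proof}

\section{A product formula for the weight}\label{sec:prod}

\subsection{Statement and convergence}

Put $N_\infty=\prod_{a>0}N(\xi^a)$ and
\begin{gather}
F=\lim_{\la\to\infty}X^{-\la}\Phi_{\tau_\la}(\xi),\qquad
G=\lim_{\mu\to\infty}\Phi_{\tau_{-\mu}}(\xi)^*X^{-\mu},\label{FG}\\*
D(z)=\prod_{\al>0}d(z^{\al^\vee}),\qquad
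d(y)=\frac{(qy;q)_\infty^2}{(qty,qy/t;q)_\infty}.\label{D}
\end{gather}
Fix a regular dominant $\la_0$ and reduced expressions for $\tau_{\pm\la_0}$.
Repeat these expressions indefinitely. Lemma~\ref{lem:yb}(iii) then orders the
two sets
\begin{equation*}
I_+=\{\al+m:\al>0,\ m\ge0\},\qquad I_-=\{\al+m:\al<0,\ m\ge1\},
\end{equation*}
and attaches an element $S_a$ to each positive affine root. Since
$S_a-S_a^{-1}=\kappa$, we have
\begin{equation*}
\Big(1+\frac{\kappa x}{1-x}S_a^{-1}\Big)\Big(1-\frac{\kappa x}{1-x}S_a\Big)=N(x).
\end{equation*}
Therefore the element $K(\xi)=N_\infty F^{-1}D(X)G^{-1}$ is the ordered product
\begin{equation}\label{K}
K(\xi)=\prod^{\longrightarrow}_{a\in I_+}
\Big(1-\frac{\kappa\xi^a}{1-\xi^a}S_a\Big)\cdot D(X)\cdot
\prod^{\longleftarrow}_{a\in I_-}
\Big(1-\frac{\kappa\xi^a}{1-\xi^a}S_a^*\Big).
\end{equation}

These limits exist in two senses. First, put $x_i=\xi^{a_i}$ for
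$0\le i\le r$. Then $q=\prod_ix_i^{m_i}$, each $\xi^a$ with $a>0$ is a monomial
in the $x_i$, and only finitely many of these monomials have a given degree. By
Lemma~\ref{lem:yb}(iii), all the limits exist in $\cH[[x_0,\dots,x_r]]$ and
have constant term $1$.

Second, let $\mathcal U\subset\C^{r+1}$ be the set of points $(x_0,\dots,x_r)$
satisfying \eqref{small} and $\xi^a\ne1$ for all $a>0$. It is open and
connected, and it contains the origin. The $S_a$ and $X^{\al^\vee}$ are signed
words, so \eqref{length} gives
\begin{equation*}
\|S_{\al+m}^{\pm1}\|\le\mathrm{const}\cdot\hat t^{\,(h-1)m},\qquad
\|X^{\al^\vee}\|\le\hat t^{\,h-1}.
\end{equation*}
Hence \eqref{FG} and \eqref{K} converge in $\cB$, locally uniformly on
$\mathcal U$, and $D(X)$ is invertible. If no $N(\xi^a)$ vanishes, then $F$,
$G$ and $K(\xi)$ are invertible too.

\begin{theorem}[Product formula]\label{thm:product}
On $\mathcal U$ we have $\ep_\xi(g)=\tr(K(\xi)g)$ for all $g\in\cH$. Thus
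\begin{equation*}
\tr\big(K(\xi)\,\Phi_v^*\Phi_w\big)=N_w\,\da_{v,w},\qquad v,w\in\tW.
\end{equation*}
\end{theorem}

\subsection{A rank-one evaluation}

Fix $i\ge1$, and put $U=X^{\omega_i}$, $y=X^{\al_i^\vee}$ and
$L(x)=T_i^{-1}\Phi_i(x)=(1-xT_i^{-2})/(1-x)$. Define power series in $q$ by
\begin{equation*}
F^\circ(x)=\prod^{\longleftarrow}_{m\ge1}U^{-m}L(q^mx)U^m,\qquad
G^\circ(x)=\prod^{\longrightarrow}_{m\ge1}U^mL(q^mx)U^{-m}.
\end{equation*}
Let $e_+$ and $e_-$ be the spectral projections of $T_i$ for the eigenvalues
$t^{-1/2}$ and $-t^{1/2}$.

\begin{lemma}\label{lem:one}
We have
\begin{equation*}
F^\circ(t)\,e_+=\frac{(qty^{-1};q)_\infty}{(qy^{-1};q)_\infty}\,e_+,\qquad
e_-\,G^\circ(1/t)=e_-\,\frac{(qt^{-1}y^{-1};q)_\infty}{(qy^{-1};q)_\infty}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $e=e_\pm$, $T_ie=\chi e$ and $b=\chi^{-2}$. Put $E_0=e$ and
$E_n=(1-bq^nT_i^{-2})UE_{n-1}$. By \eqref{bern} and
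$T_i-T_i^{-1}=\chi-\chi^{-1}$, we have $E_n=U^np_ne$ and
$T_iE_n=\chi U^n\tilde p_ne$, where $p_0=\tilde p_0=1$ and
\begin{align*}
p_n&=(1-bq^n)p_{n-1}+q^n(1-b)y^{-1}\tilde p_{n-1},\\*
\tilde p_n&=(1-b)p_{n-1}+(1-bq^n)y^{-1}\tilde p_{n-1}.
\end{align*}
The solution is
\begin{align*}
p_n&=(q;q)_n\sum_{j=0}^n
\frac{(b;q)_j(qb;q)_{n-j}}{(q;q)_j(q;q)_{n-j}}q^jy^{-j},\\*
\tilde p_n&=(q;q)_n\sum_{j=0}^n
\frac{(qb;q)_j(b;q)_{n-j}}{(q;q)_j(q;q)_{n-j}}y^{-j}.
\end{align*}
Indeed, on comparing coefficients, both recurrences reduce to
\begin{equation*}
(1-q^n)(1-bq^j)=(1-bq^n)(1-q^j)+q^j(1-b)(1-q^{n-j}).
\end{equation*}
By the $q$-binomial theorem,
\begin{equation*}
F^\circ(b)\,e=\lim_{n\to\infty}\frac{p_n}{(qb;q)_n}\,e
=\frac{(qby^{-1};q)_\infty}{(qy^{-1};q)_\infty}\,e.
\end{equation*}
For $e=e_+$ this is the first formula. For the second, take $e=e_-$ and apply
the anti-automorphism that fixes $T_i$ and all $X^\la$.
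\end{proof}

\subsection{Proof of the product formula}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Both sides are holomorphic on $\mathcal U$. It therefore suffices to prove the
identity for formal power series in $x_0,\dots,x_r$. The case $t=1$ is trivial,
so let $t\ne1$.

\textit{Step 1: a formal weight exists.}
By \eqref{length}, there is a constant $C$ with $\ell(s_a)\le C\deg\xi^a$ for
all $a>0$. By Lemma~\ref{lem:yb}(iii), the coefficient of $T_v$ in $\Phi_w$
thus vanishes at the origin to order at least $(\ell(w)-\ell(v))/C$. Since
$\ep_\xi(\Phi_w)=0$ for $w\ne1$, induction shows that $\ep_\xi(T_w)$ vanishes
to order at least $\ell(w)/C$. Hence
\begin{equation*}
K_1=\sum_w\ep_\xi(T_w)T_{w^{-1}}
\end{equation*}
lies in $\cH[[x_0,\dots,x_r]]$. It has constant term $1$ and satisfies
$\ep_\xi(g)=\tr(K_1g)$. Put $D_1=N_\infty^{-1}FK_1G$. We must show that
$D_1=D(X)$.

For dominant $\la$ and $\mu$, the sets $\Inv(\tau_\la)$ and $\Inv(\tau_{-\mu})$
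are disjoint. So \eqref{matrix} gives
\begin{equation}\label{eta}
\begin{gathered}
\tr(D_1g)=N_\infty^{-1}\ep_\xi(GgF)=\lim_{\la,\mu\to\infty}\eta_{\la,\mu}(g;\xi),\\
\text{where}\quad\eta_{\la,\mu}(g;\xi)
=b_{\tau_{-\la-\mu}}\big(X^{-\mu}gX^{-\la};q^\la\xi\big).
\end{gathered}
\end{equation}

\textit{Step 2: $D_1$ lies in $\C[X][[q]]$.}
For $\nu\in\Lambda$, the definition of $\eta_{\la,\mu}$ gives
\begin{equation}\label{shift}
\eta_{\la,\mu}(g;q^\nu\xi)=\eta_{\la+\nu,\mu-\nu}(X^{-\nu}gX^\nu;\xi)
\end{equation}
as rational functions. By Lemma~\ref{lem:yb}(ii), the denominator of
$\eta_{\la,\mu}(g;\xi)$ involves only factors $1-\xi^{\al+m}$ with
$m\ge\langle\al,\la\rangle$ and $m\ge-\langle\al,\mu\rangle$. Once $\la$ and
$\mu$ are large, these roots are positive, and they stay positive after the
substitution $\xi\mapsto q^\nu\xi$. We may therefore make this substitution
term by term in the power series expansion.

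Write $D_1=\sum q^m\xi^\zeta D_{\zeta,m}$, with $\zeta$ in the root lattice and
$D_{\zeta,m}\in\cH$. By \eqref{eta} and \eqref{shift},
\begin{equation*}
D_{\zeta,m}=X^\nu D_{\zeta,m+\langle\zeta,\nu\rangle}X^{-\nu}
\qquad\text{for all }\nu\in\Lambda.
\end{equation*}
Now $D_{\zeta,m}=0$ for $m<0$, because $m$ is the exponent of $x_0$. It follows
that $D_{\zeta,m}=0$ whenever $\zeta\ne0$. Also, $D_{0,m}$ commutes with
$\C[X]$, and hence belongs to it.

\textit{Step 3: $D_1-1$ involves only $X^\nu$ with
$\nu\in Q_+^\vee\setminus\{0\}$.}
The element $X^{-\la-\mu-\nu}$ is a signed word for $\tau_{-\la-\mu-\nu}$. By
\eqref{eta} and \eqref{bruhat}, $\tr(D_1X^{-\nu})$ therefore vanishes for
$\nu\notin Q_+^\vee$ and equals $1$ for $\nu=0$. Setting $q=0$ shows that the
same holds for $\tr(X^{-\nu})$. Let $m\ge1$, and let $\nu$ be an exponent of
$D_{0,m}$ that is minimal for the order defined by $Q_+^\vee$. Its coefficient
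is $\tr(D_{0,m}X^{-\nu})$. Hence $\nu\in Q_+^\vee\setminus\{0\}$, and the same
follows for all exponents.

\textit{Step 4: separating one root.}
Fix $i\ge1$, put $x=x_i$, and use the notation of Lemma~\ref{lem:one}. Let
$F_i$ and $G_i$ be the limits \eqref{FG} taken over dominant coweights
orthogonal to $\al_i$, with all other coordinates tending to infinity. We claim
that
\begin{equation}\label{split}
F=F^\circ(x)L(x)F_i,\qquad G=G_iG^\circ(1/x).
\end{equation}
The element $\tau_{\omega_i}$ has a reduced expression ending in $s_i$, and
$\al_i$ is its only inversion of the form $\al_i+m$. Similarly, $-\al_i+1$ is
the only inversion of $\tau_{-\omega_i}$ of the form $-\al_i+m$. So, as $\la$
tends to infinity in the manner just described,
\begin{align*}
\Phi_{\tau_{\omega_i}}(q^{\la+m\omega_i}\xi)&\to UL(q^mx),\\*
\Phi_{\tau_{-\omega_i}}(q^{-\la-m\omega_i}\xi)^*&\to UL(q^{m+1}/x),
\end{align*}
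for $m\ge0$. These limits commute with $X^\la$. Factor
$\Phi_{\tau_{\pm(\la+n\omega_i)}}$ by \eqref{cocycle2}, take the limit in
$\la$, and then let $n\to\infty$. This gives \eqref{split}.

Since $s_i$ commutes with $\tau_{-\la}$, and $T_i$ with $X^\la$, equation
\eqref{cocycle2} also gives
\begin{equation}\label{Gi}
G_i(\xi)\Phi_i(x)=\Phi_i(x)G_i(s_i\xi).
\end{equation}
Put $Z=G^\circ(1/x)D_1^{-1}F^\circ(x)$. By \eqref{split},
\begin{equation}\label{K1}
K_1=\frac{N_\infty}{N(x)}\,F_i^{-1}\,T_i\Phi_i(1/x)\,Z^{-1}G_i^{-1}.
\end{equation}

\textit{Step 5: determination of $D_1$.}
Regard \eqref{Gi}, \eqref{K1} and $\ep_\xi(g)=\tr(K_1g)$ as identities of power
series in the $x_j$ with $j\ne i$. The only positive affine root whose monomial
involves none of these variables is $a_i$. So all coefficients are polynomials
in $x$ and $(1-x)^{-1}$, and we may set $x=t$.

Then $\Phi_i(t)$ and $\Phi_i(1/t)$ are nonzero multiples of $e_+$ and $e_-$,
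respectively. As $N(t)=0$, Lemma~\ref{lem:yb}(i) gives $\ep_\xi(e_+g)=0$ for
all $g$. Hence $K_1e_+=0$. By \eqref{K1} and \eqref{Gi}, both $Z^{-1}G_i^{-1}$
and $G_i$ lie in the algebra of series $S$ with $e_-Se_+=0$. This algebra
contains the inverse of each of its elements with constant term $1$. Therefore
$e_-Ze_+=0$, which by Lemma~\ref{lem:one} means that
\begin{equation*}
e_-\big(d(y^{-1})D_1\big)^{-1}e_+=0.
\end{equation*}

If $p\in\C[X]$ and $e_-pe_+=0$, then $p$ is $s_i$-invariant. To see this, write
$p=p'+p''U$ with $p'$ and $p''$ invariant. Then $p''e_-Ue_+=0$. Since
$e_-Ue_+\ne0$ by \eqref{bern}, we get $p''=0$.

Thus $d(y^{-1})D_1$ is $s_i$-invariant. So is $d(y^{-1})D(X)$, by \eqref{D}.
As $i$ was arbitrary, $D_1/D(X)$ is $W$-invariant. By Step~3, each coefficient
of $D_1/D(X)-1$ is a Laurent polynomial with exponents in
$Q_+^\vee\setminus\{0\}$. The longest element of $W$ maps this set to its
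negative, so these coefficients vanish. Hence $D_1=D(X)$.
\end{proof}

\section{Positive orthogonality and completeness}\label{sec:orth}

\subsection{The Plancherel theorem}

We can now prove the main result.

\begin{theorem}[Plancherel theorem]\label{thm:main}
Assume \eqref{pos}, and let $K=K(\xi)$ be the product \eqref{K}.
\begin{enumerate}
\item[(i)] $K$ is positive and invertible in $\cB$. The elements
$N_w^{-1/2}\Phi_wK^{1/2}$, $w\in\tW$, form an orthonormal basis of $L^2(\cH)$.
\item[(ii)] For all $\la,\mu\in\Lambda$,
\begin{equation}\label{orth}
\int\bP_\la(\pi)\,\pi(K)\,\bP_\mu(\pi)^\dagger\rd\fm(\pi)
=\da_{\la,\mu}\,H_\la\prod_{\al>0}\frac{1-\xi^\al/t}{1-\xi^\al}.
\end{equation}
The $\bP_\la$ are complete in the space of square-integrable fields of row
vectors.
\item[(iii)] The symmetrized Macdonald operators
\begin{equation*}
\da_\la\longmapsto\sum_\nu A_{f,\nu}(q^\la\xi)
\sqrt{H_{\la+\nu}/H_\la}\;\da_{\la+\nu}
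\end{equation*}
on $\ell^2(\Lambda)$ are bounded and normal. They are jointly unitarily
equivalent to the operators of multiplication by $f(z_\pi)$ on
$\int^\oplus V_\pi\rd\fm(\pi)$.
\end{enumerate}
In particular, for $t\le1$ the joint spectrum is $\T/W$, and it is purely
absolutely continuous of multiplicity $|W|$.
\end{theorem}

\begin{proof}
By \eqref{small}, Theorem~\ref{thm:product} applies and $K$ is invertible. All
$N_w$ are positive, so $\langle Kg,g\rangle=\ep_\xi(gg^*)\ge0$ for $g\in\cH$.
Hence $K$ is positive. The elements in (i) are orthonormal by
Theorem~\ref{thm:product}. They span $\cH K^{1/2}$, which is dense because
$K^{1/2}$ is invertible.

By \eqref{planch}, the integral in \eqref{orth} equals
\begin{equation*}
\tr(P_\la KP_\mu^*)/\tr(\be)=\ep_\xi(P_\mu^*P_\la)/\tr(\be),
\end{equation*}
which is evaluated in \eqref{formal}. The $P_\la^*$ span $\cH\be$, so their
images under \eqref{planch} span a dense subspace. These images are the
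$\bP_\la^\dagger$, up to a constant. Since $\pi(K)$ and $\pi(K)^{-1}$ are
bounded uniformly in $\pi$, the weight does not affect density. This proves
(ii).

By \eqref{rec}, the operator in (iii) is the matrix of multiplication by
$f(z_\pi)$ in the normalized basis $\bP_\la$. Right multiplication by
$\pi(K)^{1/2}$ removes the weight, and (iii) follows.
\end{proof}

\begin{remark}
Let a root $\al$ act on $\Phi_w$ by the scalar $(w\xi)^\al$. This makes $\cH$
the module of the double affine Hecke algebra induced from the character $\xi$;
see \cite{Ch}. Its invariant form is $\ep_\xi(g_2^*g_1)$. By part (i),
$g\mapsto gK^{1/2}$ is a unitary equivalence of $\cH$-modules from the
completion of this module to the regular representation.
\end{remark}

\begin{corollary}[No scalar measure]\label{cor:noscalar}
Assume \eqref{pos}. There is no positive measure on the space of orbits $Wz$
for which scalar solutions $B_\la(z)$, $\la\in\Lambda$, of \eqref{rec} are
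orthogonal with squared norms $H_\la$.
\end{corollary}

\begin{proof}
Otherwise $\da_\la\mapsto H_\la^{-1/2}B_\la$ would be an isometry intertwining
the operators in Theorem~\ref{thm:main}(iii) with the multiplications by
$f(z)$. By the Fuglede--Putnam theorem it would intertwine their spectral
measures. The multiplications have joint multiplicity one, whereas the
Macdonald operators have multiplicity $|W|$ on $\T/W$.
\end{proof}

\subsection{Orthogonality of basic Harish-Chandra series}

We now diagonalize the weight on the principal series. Assume \eqref{pos}, and
put
\begin{equation*}
C_+=\prod_{\al>0}\frac{(t\xi^\al;q)_\infty}{(\xi^\al;q)_\infty},\qquad
N_+=\prod_{a\in I_+}N(\xi^a),
\end{equation*}
\begin{equation}\label{J}
J(\xi)=C_+F^{-1}
=\lim_{\la\to\infty}t^{\langle\rho,\la\rangle}\hP_{\tau_\la}(\xi)^{-1}X^\la
=\prod^{\longrightarrow}_{a\in I_+}\frac{1-\xi^aS_a^2}{1-\xi^a/t}.
\end{equation}
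For $z\in\T$ define
\begin{equation*}
\phi(z;\xi)=\frac{\langle\be J(\xi)1_z,1_z\rangle}{\tr(\be)},\qquad
\psi_\la(z;\xi)=t^{\langle\rho,\la\rangle}z^\la\phi(z;q^\la\xi).
\end{equation*}
By \eqref{cocycle}, we have
$\hP_{\tau_\la}(\xi)J(\xi)=t^{\langle\rho,\la\rangle}J(q^\la\xi)X^\la$ for all
$\la\in\Lambda$. Hence
\begin{equation}\label{psiP}
\psi_\la(z;\xi)=\langle P_\la J(\xi)1_z,1_z\rangle/\tr(\be),
\end{equation}
and so $\psi_\la$ solves \eqref{rec}. By \eqref{J}, $\phi$ extends
holomorphically to the origin of the variables $\xi^{\al_1},\dots,\xi^{\al_r}$,
where it has the value $1$. These two properties characterize the
\textit{basic Harish-Chandra series} \cite{LS,St}. In type $A_{n-1}$, for
example, $\phi(z;\xi)$ is the explicit multiple series
$p_n(\xi_n,\dots,\xi_1;z_n,\dots,z_1\,|\,q,t)$ of Noumi and Shiraishi
\cite{NS}, continued analytically.

For $u\in W$ put $j_u=\hP_u(\xi)^{-1}J(u\xi)1_z\in V_z$.

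\begin{proposition}\label{prop:diag}
For every $z\in\T$, the vectors $j_u$ form a basis of $V_z$, and
\begin{equation}\label{diag}
\pi_z(K)=\frac{\ep_\xi(\be)}{\tr(\be)}\,N_\infty\,|D(z)|^2
\sum_{u\in W}M(u\xi)\,j_uj_u^\dagger.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to show that
\begin{equation}\label{gram}
\langle K^{-1}j_u,j_{u'}\rangle
=\frac{\da_{u,u'}\tr(\be)}{\ep_\xi(\be)N_\infty|D(z)|^2M(u\xi)}.
\end{equation}
By \eqref{covar} and Theorem~\ref{thm:product},
$\hP_{u'}K(\xi)\hP_{u'}^*=\widehat N_{u'}K(u'\xi)$. Taking $g=\be$ in
\eqref{covar} gives $\widehat N_{u'}=\ep_\xi(\be)/\ep_{u'\xi}(\be)$. Moreover,
$\hP_{u'}j_u$ is the vector $j_{uu'^{-1}}$ attached to $u'\xi$, and $N_\infty$
is $W$-invariant. Replacing $\xi$ by $u'\xi$, we may thus assume $u'=1$.

Since $K^{-1}=N_\infty^{-1}GD(X)^{-1}F$ is self-adjoint,
\begin{equation}\label{gram1}
\langle K^{-1}j_u,j_1\rangle=\langle j_u,K^{-1}j_1\rangle
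=\frac{C_+\Gamma_u(z)}{N_\infty\overline{D(z)}},\qquad
\Gamma_u(z)=\langle G^*j_u,1_z\rangle.
\end{equation}
By \eqref{FG}, \eqref{J} and \eqref{cocycle}, $\Gamma_u$ is the uniform limit
on $\T$, as $\la,\mu\to\infty$, of constant multiples of the Laurent
polynomials
\begin{equation}\label{approx}
z^{\la+\mu}\langle\Phi_w(\tau_\la u\xi)1_z,1_z\rangle,\qquad
w=\tau_{-\mu}u^{-1}\tau_{-\la}\in\tau_{-\mu-u^{-1}\la}W.
\end{equation}
Recall that $T_vX^\zeta$ is a signed word for $v\tau_\zeta$ when $v\in W$.
Hence $\langle\Phi_w1_z,1_z\rangle$ involves only powers $z^\zeta$ with
$\tau_\zeta\le w$, and the coefficient is $1$ if $\tau_\zeta=w$. Choose $\mu$
so large that $\mu+u^{-1}\la$ is dominant. By \eqref{bruhat}, the exponents in
\eqref{approx} then lie in $\la-u^{-1}\la+Q_+^\vee$. For $u\ne1$, this set
eventually avoids any given coweight as $\la\to\infty$. So all Fourier
coefficients of $\Gamma_u$ vanish, and $\Gamma_u=0$.

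For $u=1$, the Fourier coefficients of $\Gamma_1$ are supported in $Q_+^\vee$.
The polynomial \eqref{approx} has constant term $1$, and by \eqref{cocycle2}
the constant multiplying it tends to $C_+/N_+$. The left side of \eqref{gram1}
is real, so $D\Gamma_1$ is real on $\T$. A real function with Fourier support
in $Q_+^\vee$ is constant. Thus $D\Gamma_1=C_+/N_+$, and
\begin{equation*}
\langle K^{-1}j_1,j_1\rangle=\frac{C_+^2}{N_+N_\infty|D(z)|^2}.
\end{equation*}
Finally, $N_+/C_+^2=M(\xi)\ep_\xi(\be)/\tr(\be)$ by \eqref{norms} and
\eqref{formal}. This proves \eqref{gram}.
\end{proof}

Define the weight
\begin{equation*}
\Delta(z)=\prod_{\al\in R}
\frac{(z^{\al^\vee},qz^{\al^\vee};q)_\infty}
{(tz^{\al^\vee},qz^{\al^\vee}/t;q)_\infty}.
\end{equation*}

\begin{theorem}[Explicit orthogonality]\label{thm:explicit}
Assume \eqref{pos} and $t\le1$. Then, for all $\la,\mu\in\Lambda$,
\begin{multline}\label{explicit}
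\int_{\T^+}\sum_{u\in W}M(u\xi)\,\psi_{u\la}(z;u\xi)\,
\overline{\psi_{u\mu}(z;u\xi)}\,\Delta(z)\rd z\\*
=\da_{\la,\mu}\,H_\la\prod_{\al\in R}
\frac{\vartheta(\xi^\al;q)}{\vartheta(t\xi^\al;q)}.
\end{multline}
The weights $M(u\xi)$ are positive. The vector-valued functions
$(\psi_{u\la}(z;u\xi))_{u\in W}$, $\la\in\Lambda$, solve \eqref{rec} and are
complete in $L^2(\T^+,\Delta\rd z;\C^W)$.
\end{theorem}

\begin{proof}
By \eqref{cocycle}, $P_\la=\be\hP_{\tau_{u\la}}(u\xi)\hP_u(\xi)$. Take
$v_{\pi_z}=\tr(\be)^{-1/2}\be1_z$. Then \eqref{psiP} gives
\begin{equation*}
\bP_\la(\pi_z)\,j_u=\tr(\be)^{1/2}\,\psi_{u\la}(z;u\xi).
\end{equation*}
Insert \eqref{diag} and \eqref{macmeasure} into \eqref{orth}. The identities
\begin{equation*}
|D(z)|^2\prod_{\al\in R}\frac{1-z^{\al^\vee}}{1-tz^{\al^\vee}}=\Delta(z),\qquad
\tr(\be)W(t)N_\infty=\prod_{\al\in R}
\frac{\vartheta(t\xi^\al;q)}{\vartheta(\xi^\al;q)}
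\end{equation*}
then give \eqref{explicit}. Since the $j_u$ form a basis of $V_z$, the
recurrences and completeness carry over from the $\bP_\la$.
\end{proof}

\begin{remark}
For $t>1$ the same computation gives the contribution of the principal series
to \eqref{orth}. The other components of $\fm$ are the bound states. They
contribute finitely many positive integrals of lower dimension, and no
regularization is needed.
\end{remark}

\section{Specializations}\label{sec:spec}

\subsection{The bilateral \texorpdfstring{$q$}{q}-ultraspherical case}

Let $R=A_1$, $t=\ba/\ga$, $\xi^\al=\ba\ga$ and $z=e^{\mathrm i\theta}$, where
$\ba,\ga>0$. After the substitution \eqref{gauge}, the two components in
Theorem~\ref{thm:explicit} become the following solutions of \eqref{rec1}:
\begin{align*}
C_n^+(z)&=\frac{(\ba^2;q)_n}{(q\ga^2;q)_n}\,z^n\,
{}_2\phi_1\!\left[\begin{matrix}\ba/\ga,\ba z^2/\ga\\qz^2\end{matrix};
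q,\ga^2q^{n+1}\right],\\*
C_n^-(z)&=\frac{(\ba^2;q)_n}{(q\ga^2;q)_n}\Big(\frac{\ga}{\ba z}\Big)^n
{}_2\phi_1\!\left[\begin{matrix}\ba/\ga,\ba z^2/\ga\\qz^2\end{matrix};
q,\frac{q^{1-n}}{\ba^2}\right].
\end{align*}
The series are continued analytically in their arguments. By
\cite[Section~4.1]{Sch}, $C_n(x;\ba,\ga\,|\,q)$ is a combination of $C_n^+(z)$
and $C_n^+(1/z)$ with coefficients independent of $n$. If $\ba\le\ga$ and
\eqref{pos} holds, then \eqref{explicit} reads
\begin{align*}
&\frac1{2\pi}\int_0^\pi
\Big(M_+C_m^+\overline{C_n^+}+M_-C_m^-\overline{C_n^-}\Big)
\left|\frac{(z^2,qz^2;q)_\infty}{(\ba z^2/\ga,q\ga z^2/\ba;q)_\infty}\right|^2
\rd\theta\\*
&\qquad=\frac{\vartheta(\ba\ga;q)\,\vartheta(1/(\ba\ga);q)}
{\vartheta(\ba^2;q)\,\vartheta(1/\ga^2;q)}\,
\frac{(\ba^2;q)_n}{(q\ga^2;q)_n}\,\frac{1-\ba\ga}{1-\ba\ga q^n}\,\da_{m,n}
\end{align*}
for all $m,n\in\Z$, where
\begin{equation*}
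M_+=(1-\ba\ga)\frac{(q\ga^2;q)_\infty}{(\ba^2;q)_\infty},\qquad
M_-=\Big(1-\frac1{\ba\ga}\Big)\frac{(q/\ba^2;q)_\infty}{(1/\ga^2;q)_\infty}.
\end{equation*}
The norms agree with those of \cite{Sch} up to a constant factor.

Now let $\ba,\ga>0$ be arbitrary, subject to
$\ba^2,\ba\ga,\ga^2\notin q^\Z$. Suppose that a positive measure on the real
line made all $C_n(x;\ba,\ga\,|\,q)$ orthogonal, with finite nonzero norms. By
the recurrence, the squared norms of the $B_n$ would be proportional to the
$H_n$. Remark~\ref{rem:sym} and Proposition~\ref{prop:pos} then reduce us to
\eqref{pos}, where Corollary~\ref{cor:noscalar} gives a contradiction. So no
such measure exists.

\subsection{A multilateral summation}

Assume \eqref{pos} and $t>1$, and put $\tW(1/t)=\sum_{w\in\tW}t^{-\ell(w)}$.
The character $\pi(T_w)=t^{-\ell(w)/2}$ is square-integrable, and it is an atom
of $\fm$ of mass $W(1/t)/\tW(1/t)$. On this character,
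\begin{equation*}
\bP_\la(\pi)=1,\qquad
\pi(K)=D(t^{-\rho})\prod_{a>0}\frac{1-\xi^a/t}{1-\xi^a},
\end{equation*}
where $(t^{-\rho})^\la=t^{-\langle\rho,\la\rangle}$. Parseval's identity for
the indicator function of the atom gives
\begin{equation*}
\sum_{\la\in\Lambda}\frac1{H_\la}
=\frac{\tW(1/t)}{W(1/t)\,D(t^{-\rho})}
\prod_{\al\in R}\frac{(q\xi^\al;q)_\infty}{(q\xi^\al/t;q)_\infty}.
\end{equation*}
This is the known summation of Aomoto, Ito and Macdonald \cite{Ao,MacF} for
equal parameters. It appears here as the normalization of a single bound state.
For $A_1$ it also follows from two applications of Ramanujan's ${}_1\psi_1$
summation, which gives an independent check of \eqref{D}.

\section{Outlook}\label{sec:out}

We have treated one parameter $t$ and reduced root systems. The natural next
case is that of the Koornwinder polynomials, which in rank one concerns
bilateral Askey--Wilson functions. It requires an analogue of
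Lemma~\ref{lem:one} with four parameters.

If some of the $\xi^\al$ are allowed to be negative, the norms can be positive
although \eqref{small} fails. The factor $D(X)$ may then be singular on the
tempered spectrum. We expect additional bound states in that range, but we have
not determined them.

\end{document}
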